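\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\Park}{\textsc{Park}}
\newcommand{\Shift}{\textsc{Shift}}
\newcommand{\Install}{\textsc{Install}}
\newcommand{\Resample}{\textsc{Resample}}

\title{Dynamic Graph Coloring:\\ Constant Worst-Case Time with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

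\begin{abstract}
We give a randomized algorithm that maintains an explicit $(\Delta+1)$-coloring of an $n$-vertex graph under edge insertions and deletions and, with high probability, spends $O(1)$ time on \emph{every} update. Here $\Delta$ bounds the maximum degree. The algorithm works against an oblivious adversary for all $\Delta\ge\log^C n$, where $C$ is an absolute constant. In this range of $\Delta$, it improves both sequential results of Ghaffari and Koo [arXiv 2025]:
\begin{itemize}
\item Their $O(1)$ bound for an individual update holds in expectation. Ours also holds with high probability, for all updates at once.
\item Their high-probability bound is $O(\log^2 n)$ and gives an implicit coloring. Ours is optimal and gives an explicit one.
\end{itemize}
\end{abstract}

\section{Introduction}
We study the time needed to restore a $(\Delta+1)$-coloring after a single edge update. The coloring is \emph{explicit}: it is stored in an array that must be proper after every update. Scanning the neighborhood of one endpoint solves the problem in $O(\Delta)$ time. Known randomized algorithms take constant time on average, but some of their updates are slow. We show that the slow updates can be eliminated as soon as $\Delta$ is at least polylogarithmic.

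\subsection{Worst-Case Dynamic Coloring}
Against an oblivious adversary, Bhattacharya, Chakrabarty, Henzinger, and Nanongkai~\cite{BCHN} obtained $O(\log\Delta)$ expected amortized update time. Henzinger and Peng~\cite{HP} and Bhattacharya, Grandoni, Kulkarni, Liu, and Solomon~\cite{BGKLS} reduced the amortized bound to $O(1)$. Ghaffari and Koo~\cite{GK} removed the amortization: each of their updates takes $O(1)$ expected time. Using the reduction of Bernstein, Forster, and Henzinger~\cite{BFH}, they also obtained $O(\log^2n)$ worst-case time with high probability. That coloring is only implicit, meaning that it is accessed through queries and may change at many vertices in one update. For explicit colorings, the best published high-probability worst-case bounds that we know are the trivial $O(\Delta)$ and the $\Ot(\sqrt n)$ of Gil and Halld\'orsson~\cite{GH}.

\paragraph{Our Result} We achieve constant worst-case time on the standard word RAM.

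\begin{theorem}[\textbf{Constant Worst-Case Update Time}]\label{thm:main}
There is an absolute constant $C$ such that the following holds for every constant $\eta>0$ and all $\Delta\ge\log^Cn$. There is a randomized algorithm that, after $O(n)$ initialization time, maintains an explicit $(\Delta+1)$-coloring of an initially edgeless $n$-vertex graph whose maximum degree stays at most $\Delta$. For every sequence of at most $n^\eta$ edge insertions and deletions chosen by an oblivious adversary, with probability at least $1-n^{-\eta}$, every update takes $O(1)$ time. Moreover, the coloring is always proper, and each update takes $O(1)$ expected time.
\end{theorem}

The hidden constants depend only on $\eta$. The fixed bound $\Delta$ and the oblivious adversary are as in~\cite{GK}, whose high-probability bound also assumes polynomially many updates.

\paragraph{What remains open} We do not obtain constant time with high probability for superconstant $\Delta<\log^Cn$. In that range the trivial algorithm takes polylogarithmic worst-case time, and~\cite{GK} takes constant expected time. Our constants, including $C$, are large, and we use polynomial space. We have not tried to optimize either.

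\paragraph{Other related work} Against an \emph{adaptive} adversary, the amortized update time has been reduced to $\Ot(n^{8/9})$~\cite{BRW}, $\Ot(n^{2/3})$~\cite{FH}, and $\Ot(\sqrt n)$~\cite{AY,GH}. The worst-case bound of~\cite{GH} also holds in this stronger model. Ours does not.

\section{Method Overview}
We first explain why the known approaches do not give Theorem~\ref{thm:main}, and then outline the algorithm and the earlier ideas that it uses.

\subsection{Previous Methods}
The algorithms of~\cite{BCHN,BGKLS,HP,GK} rank the vertices. A vertex in conflict draws a random color, and may take it away from neighbors that come later in the ranking. This can cost $\Theta(\Delta)$ time, which is balanced by a conflict probability of about $1/\Delta$. Such updates therefore do occur in long sequences. The reduction of~\cite{BFH} hides them by switching between independent copies, but an explicit coloring cannot follow these switches.

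\subsection{Obstacles to a High-Probability Bound}
\paragraph{Conflicts come in bursts} One would like to repair a conflict at once and inform the neighbors later. However, we cannot ignore events of probability $1/\mathrm{poly}(n)$, so we must handle about $k=\log n/\log\Delta$ conflicts in a row. Each repair must respect the previous ones, without having time to test adjacency to the vertices that they moved. In a near-clique there are no spare colors that would make these tests unnecessary.

\paragraph{Colors can be biased} Ghaffari and Koo~\cite{GK} show that even an oblivious adversary can steer a randomly recolored vertex toward the color of another vertex. We must rule out that many pairs are biased at the same time.

\subsection{Our Method}
\paragraph{A small sample absorbs the repairs} We sample a set $S$ in which a vertex of degree $\Delta$ has about $\rho=\Delta^{1/100}$ neighbors. Vertices of $S$ keep track of the colors around them, so others may take their colors. The ``chosen nodes'' of~\cite{GH} play the same role.

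\paragraph{Parking on reserved colors} We reserve a set $Z$ of $0.7\rho$ colors, which normally appear only on $S$. A vertex in conflict \emph{parks} on one of them until it is cleaned up, much like an item in the queue of de-amortized cuckoo hashing~\cite{ANS}. (Reserved colors also appear in distributed coloring, e.g., in~\cite{FGHKN}.) The key point is that the normal holders of $Z$ depend only on the graph induced by $S$. An update hits this graph with probability $\rho^2/\Delta^2$, far below $1/\Delta$. Hence we can afford to tell \emph{every} vertex which of its neighbors hold these colors.

\paragraph{Finding the last color in constant time} A displaced vertex of $S$ needs a new color. If it has many free colors, it avoids all $O(k)$ colors involved in recent repairs; these fit in $O(1)$ words. Otherwise, slack generation~\cite{Reed,EPS} ensures that it lies in a near-clique. Among such vertices we displace only a subset that induces disjoint cliques, in the spirit of the put-aside sets of~\cite{HNT,HKNT}. A pigeonhole argument then finds a color with at most two adjacency tests.

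\paragraph{A target coloring in the background} The vertices outside $S$ follow a target coloring that is computed with a delay. It combines random levels~\cite{HP,GK}, a random partition of vertices and colors~\cite{CFGUZ}, and proactive resampling~\cite{BBG,BSS} to control bias. Our probability bound for a single draw does not change over time, so the temporal selection issue of~\cite{HaP} does not arise. Finally, we show how to move to the target and undo the parking through proper colorings, changing at most four vertices at a time.

\section{Preliminaries}
\paragraph{Model} We use a word RAM with $\Theta(\log n)$-bit words that draws a random word in constant time. Arrays of polynomial size can be treated as initially zero at no cost~\cite[Exercise 2.12]{AHU}. In particular, adjacency tests take $O(1)$ time. We assume $\Delta\le n$ and $\eta\ge2$, and that $n$ is large in terms of $\eta$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods.

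A \emph{background process} executes $O(1)$ constant-time operations after each update. It may scan an adjacency list while the list changes: new edges are put at the front, and deleting the edge under the cursor advances the cursor.

\paragraph{Concentration} ``With high probability'' (w.h.p.) means with failure probability $n^{-\eta'}$, for a constant $\eta'$ as large as we like. We take union bounds over polynomially many events without comment. By Chernoff's bound, a sum of independent variables in $[0,M]$ with mean $\mu$ deviates from $\mu$ by $O(\sqrt{M\mu\log n}+M\log n)$ w.h.p. In particular, it is at most $2\mu+O(M\log n)$. By McDiarmid's inequality, a function of $m$ independent variables, each of which affects it by at most $M$, deviates from its mean by $O(M\sqrt{m\log n})$ w.h.p.

\paragraph{Free Colors} Assign colors from $[\Delta+1]$ to the neighbors of $v$ in any way, and let $m(a)$ be the number of neighbors with color $a$. The set of \emph{free} colors of $v$ is $F=\{a:m(a)=0\}$. Counting the neighbors gives
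\begin{equation}\label{eq:excess}
\sum_a\max\{m(a)-1,0\}=\deg(v)-(\Delta+1-|F|)\le|F|-1.
\end{equation}

\section{Definitions and Data Structures}
We use the parameters
\[
\rho=\Delta^{1/100},\quad \zeta=\rho^{1/10},\quad \eps=\frac{\zeta}{100\rho},\quad B=\rho^{3/2},\quad L=\frac{\Delta}{\rho^{5/4}},\quad k=\Big\lceil\frac{c_1\log n}{\log\Delta}\Big\rceil,\quad K=c_2k,
\]
where $c_1$ and $c_2$ are sufficiently large constants. We omit rounding, for which all estimates leave room. From now on, $\Ot(\cdot)$ hides a power of $\log n$ with an absolute exponent. We choose $C$ so that every such factor, and also $K$, is at most $\rho^{1/100}$.

A \emph{phase} consists of $L$ consecutive updates, and an \emph{epoch} of $\sqrt\Delta$ consecutive phases. Let $E_\tau$ be the set of pairs updated in phase $\tau$, and let $G_\tau$ be the graph at the end of that phase. For $\tau\le0$ there are no updates or edges. The current graph is $G$.

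We split the palette into sets $Z,Y,Y',P$ with $|Z|=0.7\rho$ and $|Y|=|Y'|=0.05\rho$, and we split $P$ evenly into $P_1,\dots,P_B$. Each vertex $v$ receives the following independent \emph{labels}, which never change:
\begin{itemize}
\item a \emph{level} $l(v)\in\{0,\dots,99\}$, with $\Pr[l(v)\ge i]=\rho^{-i}$;
\item a uniformly random \emph{group} $g(v)\in[B]$ and \emph{trial color} $r(v)\in Y$;
\item a coin that shows heads with probability $\alpha=|Y|/(20\Delta)$;
\item a bit that makes $v$ \emph{selected} with probability $1/(24\zeta)$.
\end{itemize}
Let $S$ be the set of vertices of level $99$, so that $\Pr[v\in S]=\rho/\Delta$. Let $A$ be the set of vertices outside $S$ whose coin shows heads. All remaining vertices are \emph{ordinary}.

\begin{lemma}\label{lem:basic}
W.h.p.\ the following hold throughout.
\begin{enumerate}[label=(\alph*)]
\item Every vertex has at most $1.01\rho$ neighbors in $S$ and at most $|Y|/2$ in $A$. Every vertex of degree more than $\Delta-K$ has at least $0.99\rho$ neighbors in $S$.
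\item At most $k$ vertices of $S\cup A$ are endpoints of updates in any one phase.
\item The pairs inside $S$ that are updated in any one epoch contain no matching of size $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The updates are independent of the labels, so (a) follows from Chernoff's bound. By a union bound over sets of $k$ endpoints, (b) fails in a given phase with probability at most $(2L\cdot2\rho/\Delta)^k$. By a union bound over matchings, (c) fails in a given epoch with probability at most $(L\sqrt\Delta\cdot\rho^2/\Delta^2)^k$. Both bounds are $\Delta^{-\Omega(k)}=n^{-\Omega(c_1)}$.
\end{proof}

A \emph{packed list} consists of $O(k)$ records of $O(\log\Delta)$ bits each, stored in $O(1)$ words. A \emph{scan} runs a fixed program with $O(\log\Delta)$ bits of state over the list. For each record, the program does $O(1)$ arithmetic operations and outputs at most one record.

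\begin{lemma}\label{lem:packed}
After $O(n)$ preprocessing time, packed lists can be concatenated, sorted, and scanned in $O(1)$ time.
\end{lemma}
\begin{proof}
This is standard table lookup. Concatenation uses shifts. If a record or the state has more than $(\log n)/10$ bits, then $k=O(1)$ and the claim is trivial. Otherwise, cut the list into $O(1)$ equal blocks of at most $(\log n)/5$ bits, padding the last one. One table maps a state and a block to the next state and the output. Another maps two blocks to their sorted union, split into two halves. Using the latter as the comparator of a constant-size sorting network sorts the list~\cite[Exercise 5.3.4-38]{Knuth}. Each table has $O(n^{2/5})$ entries, each computable in polylogarithmic time.
\end{proof}

Thus, in $O(1)$ time, we can filter a packed list, count its records by key, or look up all of its keys in another packed list.

We store a dynamic set of colors as a prefix of a permutation array, together with the inverse array; a zero cell stands for a fixed point. Initialization to the empty or full set, insertion, deletion, and reading the $i$-th element take $O(1)$ time. When needed, we mirror the first $K$ entries in a packed list.

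\section{The Target Coloring}\label{sec:target}
This section constructs colorings $\phi_0,\phi_1,\dots$ of $V\setminus S$ that avoid $Z$. They depend only on the updates, the labels, and their own random draws. Call a pair $u,v\notin S$ \emph{$\tau$-risky} if
\[
\{\phi_{\tau-1}(u),\phi_\tau(u)\}\cap\{\phi_{\tau-1}(v),\phi_\tau(v)\}\ne\emptyset.
\]

\begin{lemma}\label{lem:target}
We can compute $\phi_0=\phi_1$ in $O(n)$ time, and w.h.p.\ the following hold for all $\tau\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The coloring $\phi_\tau$ is proper on $G_{\tau-2}-S$. It is computed from the previous state and $E_{\tau-2}$ in $O(L)$ time.
\item It arises from $\phi_{\tau-1}$ by a list of at most $\rho^2$ moves, each of which recolors a different vertex. If the moves are made in order, each vertex receives a color that none of its neighbors in $G_{\tau-2}-S$ has at that point.
\item The $\tau$-risky pairs in $E_{\tau-1}\cup E_\tau$ contain no matching of size $k$.
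\item Suppose that, at some time in phase $\tau$, the set $N(w)$ contains at least $\eps\Delta^2$ non-adjacent pairs. Then there are $\Omega(\zeta)$ colors $y$ such that two vertices of $N(w)$ have color $y$ in both $\phi_{\tau-1}$ and $\phi_\tau$.
\end{enumerate}
\end{lemma}

\subsection{Algorithm}
We call the computation of $\phi_\tau$ \emph{batch $\tau$}. It starts by applying $E_{\tau-2}$ to a private copy of the graph. It treats $A$ and the ordinary vertices separately, using disjoint palettes.

\paragraph{Vertices of $A$} A vertex $v\in A$ is an \emph{anchor} if no neighbor in $A$ has the same trial color. Initially, $\phi_0(v)=r(v)$. In batch $\tau$, we visit each $v\in A$ that is an endpoint of a pair in $E_{\tau-2}$. If $v$ is an anchor, it moves to $r(v)$. Otherwise it moves to a color of $Y'$ that no neighbor has, which exists by Lemma~\ref{lem:basic}(a). Only visited vertices can change their anchor status, so every anchor has its trial color after the batch. A color in $Y$ is only ever held as a vertex's own trial color. Hence no move gives a vertex the color of a neighbor.

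\paragraph{Ordinary vertices} Here, ``neighbor'' means an ordinary neighbor in the private graph. Let $D_i=\Delta\rho^{-i}$. There are two \emph{kinds} of ordinary vertices, each with a \emph{range} $R(v)$ and a parameter $\theta(v)$:
\begin{itemize}
\item if $l(v)\le2$, then $v$ is \emph{confined}, $R(v)=P_{g(v)}$, and $\theta(v)=D_{l(v)+1}/B$;
\item if $l(v)\ge3$, then $v$ is \emph{unconfined}, $R(v)=P$, and $\theta(v)=D_{l(v)+1}$.
\end{itemize}
In batch $0$, the vertices draw their colors uniformly from their ranges, one after another.

To \emph{disturb} $v$ in batch $\tau$ means to schedule it for the batches $\tau+2^i$, for all $0\le i\le\eta\log_2n+1$. In batch $\tau$, we first disturb the endpoints of a maximal matching of the monochromatic edges. Then we call $\Resample(v)$ for each of these endpoints and for each vertex scheduled for batch $\tau$, skipping those already resampled in this batch.

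A color is \emph{barred} for a vertex of level at most $97$ if it has already been drawn in this batch. It is barred for a vertex of level $98$ if it was drawn by a call that has not yet finished. A color $b\in R(v)$ is a \emph{candidate} for $v$ if
\begin{itemize}
\item $b$ is not barred for $v$, and no neighbor of level at most $l(v)$ has it; and
\item at most $100$ neighbors of the same kind as $v$, and at most $100B$ of the other kind, have it.
\end{itemize}

\begin{algorithm}[H]
\caption{Procedure $\Resample(v)$}
\begin{algorithmic}[1]
\State Find $\lceil\theta(v)/20\rceil$ candidates for $v$; halt if there are fewer.
\State Draw one of them, $b$, uniformly at random.
\For{each neighbor $x$ of color $b$}
\State Disturb $x$ and call $\Resample(x)$.
\EndFor
\State Move $v$ to $b$.
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:once}
Each vertex is resampled at most once per batch. If it is disturbed in that batch, this happens before its draw. When $v$ moves to $b$, no neighbor has color $b$.
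\end{observation}
\begin{proof}
Recursive calls go to strictly higher levels, so calls on level $98$ make none. From the draw of $b$ until the move of $v$, the color $b$ is barred for everyone. Thus nobody else moves to $b$, and each neighbor of color $b$ is resampled once and leaves it. A vertex whose call has finished holds a color drawn in this batch. That color is barred for all later calls below level $98$, so the vertex is not resampled or disturbed again.
\end{proof}

\subsection{Collision Probability}
Call a draw of $v$ in a batch $\sigma\le t$ \emph{$t$-relevant} if, just before the draw, $v$ is not scheduled for any batch in $(\sigma,t]$. The color $\phi_t(v)$ comes from a $t$-relevant draw. The next lemma is the usual argument for proactive resampling~\cite{BBG,BSS}.

\begin{lemma}\label{lem:relevant}
Every vertex makes $O(\log n)$ $t$-relevant draws.
\end{lemma}
\begin{proof}
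Consider such draws in batches $\sigma_1<\sigma_2<t$. The vertex was not disturbed in batch $\sigma_2$, as that would schedule it for $\sigma_2+1$. Hence $\sigma_2=\sigma+2^i$ for some batch $\sigma$ in which it was disturbed. Relevance of the first draw gives $\sigma>\sigma_1$, and relevance of the second gives $\sigma+2^{i+1}>t$. So $t-\sigma_2<2^i<\sigma_2-\sigma_1$, and the distance to $t$ at least halves from one such draw to the next.
\end{proof}

\begin{lemma}\label{lem:risky}
W.h.p., for every $\tau$ such that batch $\tau$ is completed, Lemma~\ref{lem:target}(c) holds.
\end{lemma}
\begin{proof}
Call a draw relevant if it is $(\tau-1)$-relevant or $\tau$-relevant. Each vertex makes at most $\lambda=O(\log n)$ relevant draws. Fix the labels. For ordinary $u,v$, let $\pi(v,u)=20/\theta(v)$ if their ranges intersect, and $\pi(v,u)=0$ otherwise. Define
\[
q(uv)=\begin{cases}\lambda^2\big(\pi(u,v)+\pi(v,u)\big)&\text{if $u,v$ are ordinary,}\\1&\text{if }u,v\in A,\\0&\text{otherwise.}\end{cases}
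\]
Fix a matching $M\subseteq E_{\tau-1}\cup E_\tau$ of size $k$. If an ordinary pair is risky, then one endpoint $v$ repeats, in its $i$-th relevant draw, the outcome of the earlier $j$-th relevant draw of the other endpoint $u$, for some $i,j\le\lambda$. Fix $(v,i,j)$ for each ordinary pair of $M$. Whether a draw is the $i$-th relevant draw of $v$ is known before it is made. Given the entire past, it has the required outcome with probability at most $\pi(v,u)$. Different pairs concern different draws, so these conditional bounds multiply. Summing over the choices, all of $M$ is risky with probability at most $\prod_{e\in M}q(e)$.

Now average over the labels. The factors are independent because $M$ is a matching. A level $l(v)=i\ge3$ contributes at most $20\rho^{-i}/D_{i+1}=20\rho/\Delta$ to the mean of $\pi(v,u)$. A level $i\le2$ contributes at most
\[
\rho^{-i}\Big(\frac1B+\rho^{-3}\Big)\frac{20B}{D_{i+1}}\le\frac{40\rho}{\Delta},
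\]
since $u$ must be unconfined or in the group of $v$. So $q(e)$ has mean $\Ot(\rho/\Delta)$. There are at most $(2L)^k$ choices of $M$, and $(2L\cdot\Ot(\rho/\Delta))^k\le\rho^{-k/5}=n^{-\Omega(c_1)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}
\begin{proof}
W.h.p., the following hold for every ordinary $v$ in every batch.
\begin{enumerate}[label=(\roman*)]
\item At most $|R(v)|-\theta(v)/10$ neighbors of level at most $l(v)$ have a range that meets $R(v)$.
\item At most $2\theta(v)$ neighbors of higher level have the same range as $v$.
\item At most $2D_3$ neighbors are unconfined, and at most $2\Delta/B$ are in the group of $v$.
\end{enumerate}
Items (ii) and (iii) are Chernoff bounds. For (i), pad the full neighborhood of $v$ to size $\Delta$ with dummy vertices, and let $i=l(v)$. If $v$ is unconfined, at least $0.99D_{i+1}$ of these vertices have a higher level, while $|P|\ge\Delta-0.8D_{i+1}$. If $v$ is confined, the count is at most $\Delta/B-\theta(v)+\Ot(\sqrt\Delta)$, while $|R(v)|\ge\Delta/B-2$ and $\theta(v)\ge\Delta\rho^{-9/2}$.

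\paragraph{Number of calls} We show by induction that no batch halts. Suppose that all batches before $\tau$ were completed. The monochromatic edges at the start of a batch $\sigma\le\tau$ lie in $E_{\sigma-2}$ and are $(\sigma-1)$-risky. By Lemma~\ref{lem:risky}, their maximal matching has at most $2k$ endpoints. Let $a_i$ be the largest number of calls on level $i$ in any batch so far, including the current one. In one batch, the number of vertices of level $i$ that are disturbed is at most
\[
2k+100\sum_{j<i}a_j\quad\text{if }i\le2,\qquad\qquad 2k+100B\sum_{j\le2}a_j+100\sum_{3\le j<i}a_j\quad\text{if }i\ge3.
\]
The schedule of a batch is filled by $O(\log n)$ earlier batches, so $a_i$ is at most $O(\log n)$ times this bound. As there are only $99$ levels, $a_i=\Ot(1)$ for $i\le2$ and $a_i=\Ot(B)$ for $i\ge3$.

\paragraph{Candidates} On levels up to $97$, we have $\theta(v)\ge\rho^2$ and $\Ot(B)$ barred colors. On level $98$, we have $\theta(v)=\rho$ and fewer than $100$ barred colors. In both cases, at most $\theta(v)/100$ colors are barred. By (ii) and (iii), each of the two limits on the number of holders excludes at most $2\theta(v)/100$ of the colors left by (i). Hence at least $\theta(v)/20$ candidates remain. This completes the induction and proves (c). Properness and (b) follow from Observation~\ref{obs:once} and the rule for $A$, since there are $\Ot(B)+k\le\rho^2$ moves.

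\paragraph{Time} Each vertex keeps a list of its unconfined neighbors and a list of the confined neighbors in its group. Each unconfined vertex also counts the colors of its confined neighbors, and keeps the set of colors of $P$ whose count is zero. This costs $O(1)$ per edge update and $O(D_3)$ per move. A confined call scans its two lists and its range in $O(\Delta/B)$ time. An unconfined call reads $4D_3$ colors from its set, or all of them if there are fewer, and scans its unconfined neighbors. At most $3D_3$ of these colors fail to be candidates, so it finds enough candidates in $O(D_3)$ time. The vertices of $A$ cost $O(k\rho)$. The total is $O(L)+\Ot(\Delta/B+BD_3)=O(L)$, which proves (a).

\paragraph{Repeated colors} For (d), fix the time and $w$, and expose the levels. The graph $G'=G_{\tau-3}\cup G_{\tau-2}$ has degrees at most $2\Delta$ and at most $3L$ edges outside $G$. So at least $\eps\Delta^2-1.01\rho\Delta-3L\ge\eps\Delta^2/2$ pairs in $N(w)\setminus S$ are non-adjacent in $G'$.

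Next, expose the trial colors. By McDiarmid's inequality, for each $y\in Y$, at least $\eps\Delta^2/(4|Y|^2)$ of these pairs $x,x'$ have $r(x)=r(x')=y$. By Chernoff's bound, for each of them, the set $N(w)\cup N_{G'}(x)\cup N_{G'}(x')$ has at most $10\Delta/|Y|$ vertices of trial color $y$.

Finally, expose the coins. With probability at least $\alpha^2(1-10\alpha\Delta/|Y|)=\alpha^2/2$, the only such vertices in $A$ are $x$ and $x'$. In that case both are anchors in batches $\tau-1$ and $\tau$. For a fixed $y$, these events are disjoint, so one of them occurs with probability at least $\eps/3200$. Different colors $y$ involve different coins. Chernoff's bound now gives $\Omega(\eps|Y|)=\Omega(\zeta)$ colors as required.
\end{proof}

\section{The Layout of the Reserved Colors}\label{sec:layout}
This section determines which vertices normally hold the colors of $Z$, and which of them may be displaced.

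\subsection{Homes}
Let $H_j$ be the graph $G[S]$ at the end of epoch $j$; it is edgeless for $j\le0$. During epoch $j$ we build a set $W_j$: whenever a pair inside $S\setminus W_j$ is updated, we add both endpoints. Thus $W_j$ meets every pair inside $S$ updated in this epoch, and $|W_j|\le2k$ by Lemma~\ref{lem:basic}(c).

We define a proper partial coloring $h_j$ of $H_j$ with colors from $Z$. For $j\le0$, all vertices receive the same color. To get $h_j$ from $h_{j-1}$, we uncolor $W_j$ and then extend the coloring by a deterministic greedy rule until it is maximal. We call $h_j(v)$ the \emph{home} of $v$, and we call the uncolored vertices of $S$ \emph{homeless}.

\begin{observation}\label{obs:homes}
For each $z\in Z$, every homeless vertex has an $H_j$-neighbor with home $z$. If $v\notin W_j$ and $h_j(v)\ne h_{j-1}(v)$, then $v$ was homeless, and $h_j(v)$ is the old home of an $H_{j-1}$-neighbor of $v$ in $W_j$.
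\end{observation}
\begin{proof}
The first claim is maximality. For the second, vertices outside $W_j$ keep their homes and the edges among them. So a color can become available to a homeless $v\notin W_j$ only if its neighbors with that home were all in $W_j$.
\end{proof}

\subsection{Clusters}
Fix $H=H_j$, and let $d(w,x)=|N_H[w]\,\triangle\,N_H[x]|$. This satisfies the triangle inequality.

\begin{definition}
A vertex $w\in S$ is \textbf{dense} if
\begin{equation}\label{eq:dense}
\deg_H(w)\ge0.9\rho\qquad\text{and}\qquad\sum_{x\in N_H(w)}d(w,x)\le\zeta\rho.
\end{equation}
Dense vertices $w,w'$ are \textbf{similar} if $d(w,w')\le\rho/10$. Two distinct dense vertices are \textbf{rivals} if they are adjacent in $H$ but not similar, or similar but not adjacent in $H$. A dense vertex is \textbf{safe} if it is selected and none of its rivals is. A vertex of $S$ is \textbf{usable} if it is safe or not dense.
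\end{definition}

\begin{lemma}\label{lem:clusters}
Every dense vertex has at most $12\zeta$ rivals. The safe vertices induce a disjoint union of cliques in $H$, which we call \textbf{clusters}.
\end{lemma}
\begin{proof}
Let $w,w'$ be dense with $d(w,w')\le\rho/5$. They have at least $\rho/2$ common neighbors. By~\eqref{eq:dense}, at most $\rho/10$ neighbors $x$ of $w$ have $d(w,x)>10\zeta$, and the same holds for $w'$. Passing through a remaining common neighbor gives $d(w,w')\le20\zeta\le\rho/10$. Hence similarity is transitive. Two safe vertices are not rivals, so they are adjacent exactly when they are similar. This proves the second claim.

Each adjacent rival of $w$ contributes more than $\rho/10$ to the sum in~\eqref{eq:dense}, so there are at most $10\zeta$ of them. Each non-adjacent rival lies in $N_H[x]\setminus N_H[w]$ for at least $\rho/2$ neighbors $x$ of $w$, so there are at most $2\zeta$ of them.
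\end{proof}

\emph{Layout $j$} consists of $H_j$, $h_j$, and the resulting dense vertices, safe vertices, and clusters. A cluster is named by its smallest vertex. Given a layout, a color $z\in Z$ is an \emph{option} of a vertex $v\in V$ if, in the \emph{current} graph, either $v$ has no neighbor with home $z$, or it has exactly one and that neighbor is usable.

\begin{lemma}\label{lem:options}
W.h.p., at all times and for every layout, every vertex has at least $\sqrt\rho$ options. Moreover, a vertex with at least $\rho/10$ homeless neighbors has at least $\sqrt\rho$ usable homeless neighbors.
\end{lemma}
\begin{proof}
Fix $S$. This fixes the homes, the dense vertices, and the rivals, but not the selection bits. We claim that any fixed $T\subseteq S$ with $|T|\ge\rho/10$ contains $\sqrt\rho$ usable vertices w.h.p. This is clear if half of $T$ is not dense. Otherwise, we greedily pick $\Omega(\rho/\zeta^2)$ dense vertices of $T$ such that the sets formed by each of them and its rivals are disjoint. They are safe independently, each with probability at least $1/(48\zeta)$. Since $\rho/\zeta^3=\rho^{0.7}$, Chernoff's bound proves the claim, and with it the second statement.

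By Lemma~\ref{lem:basic}(a), at most $0.505\rho$ colors are homes of two or more neighbors of $v$. So either $0.09\rho$ colors of $Z$ are homes of no neighbor, or $\rho/10$ colors are homes of exactly one. In the latter case we apply the claim to those neighbors.
\end{proof}

\subsection{Maintaining the Layout}
Layout $j-1$ is prepared by a background process during epoch $j$. It replaces layout $j-2$ as the layout \emph{in force} during the last phase of that epoch.

\begin{lemma}\label{lem:layouttime}
Consecutive layouts differ at $O(k\rho^5)$ vertices. With $O(1)$ time per update, each layout is ready on time, and every vertex has a packed list of $K$ options for the layout in force. Given an option $z$, the neighbor with home $z$, if any, is found in $O(1)$ time.
\end{lemma}
\begin{proof}
Measure distances from $W_j$ in $H_{j-1}\cup H_j$, which has degrees $O(\rho)$. Neighborhoods and homes change only within distance $1$, and density within distance $2$. Rivals are at distance at most $2$ from each other, so safety changes only within distance $4$, and cluster names within distance $5$. After replaying the updates of the epoch on a private copy of $G[S]$, we recompute the data of each such vertex in $O(\rho^3)$ time.

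Each edge $vw$ with $w\in S$ stores the home and usability of $w$. The vertex $v$ buckets these edges by home and keeps its set of options. Inserting, deleting, or changing one edge takes $O(1)$ time, and a new edge copies the present data of $w$. We keep two copies of all this data. One represents the layout in force. The background process advances the other by two layouts, scanning the edges of every vertex whose data changes. Its work is $O(L\sqrt\Delta+k\rho^5\Delta)=O(L\sqrt\Delta)$ per epoch. Putting the new layout in force exchanges the roles of the copies.
\end{proof}

\section{Parking in Constant Time}\label{sec:park}
We now turn to the output coloring $c$. Some vertices are flagged as \emph{parked}. This section shows how to park any vertex in $O(1)$ time. From here on, we assume that the high-probability events above hold. We write $H$ and $h$ for the layout in force, and we say that $v$ is \emph{at home} if $c(v)=h(v)$.

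A color $z\in Z$ is \emph{canonical} if the vertices of color $z$ are exactly those with home $z$, and none of them is parked. From time to time, the algorithm \emph{publishes} a summary of its state, described below. Section~\ref{sec:main} maintains the following invariants, where $\tau$ is the current phase and $j$ the current epoch.
\begin{enumerate}[label=(I\arabic*)]
\item The coloring $c$ is proper. The parked vertices have distinct colors, all in $Z$. Every unparked $v\notin S$ has color $\phi_{\tau-1}(v)$ or $\phi_\tau(v)$.
\item A vertex of $S$ is parked whenever an edge at it is updated. All vertices of $W_{j-1}$, and all those put in $W_j$ so far, are parked.
\item Between publications, colors change only through the procedure \Park, no vertex is unparked, and the layout in force stays the same.
\item There are $O(k)$ non-canonical colors in $Z$, and $O(k)$ calls to \Park{} between consecutive publications. These constants do not depend on $c_2$.
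\end{enumerate}
By (I1) and (I4), there are $O(k)$ parked vertices. By (I2), \emph{two unparked vertices of $S$ are adjacent in $G$ exactly when they are adjacent in $H$}.

\begin{lemma}\label{lem:park}
Under these invariants, $\Park(v)$ takes $O(1)$ time, leaves $v$ parked on one of its options, and preserves (I1). This holds whether or not $v$ was already parked.
\end{lemma}

\subsection{Published Information}
Let $\hat c$ be the coloring at the last publication, and let $\Lambda$ be the set of colors of $Z$ that were non-canonical then. The following definitions also refer to that moment. An unparked $w\in S$ is \emph{rich} if it has at least $K$ free colors, and \emph{poor} otherwise. A \emph{successor} of $w$ is a usable homeless neighbor whose color appears only once in $N(w)$. By~\eqref{eq:excess}, a poor vertex has degree more than $\Delta-K$, and at most $2K$ of its neighbors share their color with another of its neighbors.

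\begin{lemma}\label{lem:poor}
W.h.p., at every publication at which the invariants hold, every poor vertex is dense and has at least $K$ successors.
\end{lemma}
\begin{proof}
Let $w$ be poor, and let $\bar m$ be the number of non-adjacent pairs in $N(w)$. If $\bar m\ge\eps\Delta^2$, then Lemma~\ref{lem:target}(d) and (I1) give $\Omega(\zeta)-O(k)\ge K$ repeated colors in $N(w)$, contrary to~\eqref{eq:excess}. So $\bar m<\eps\Delta^2$.

For $x\in N(w)$, let $T_x=N[w]\,\triangle\,N[x]$. We have $\sum_x|N[w]\setminus N[x]|=2\bar m$. Also $|N[x]\setminus N[w]|\le|N[w]\setminus N[x]|+K$, since $\deg(w)>\Delta-K$. Therefore $\sum_x|T_x|\le4\bar m+K\Delta\le5\eps\Delta^2$. The sets $T_x$ are determined by the update sequence. We apply Chernoff's bound first to each $|T_x\cap S|$ and then to the sum over $x$, and obtain
\[
\sum_{x\in N(w)\cap S}|T_x\cap S|\le\frac{2\rho}{\Delta}\sum_{x\in N(w)\cap S}|T_x|+O(\rho\log n)\le20\eps\rho^2+O(\rho\log n)\le\frac{\zeta\rho}{2}.
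\]
The graphs $H$ and $G[S]$ differ only in edges at $W_{j-1}\cup W_j$. This set has at most $4k$ vertices and does not contain $w$. Passing to $H$ thus changes the sum by $O(k\rho)$, and leaves $w$ with at least $0.99\rho-4k$ neighbors. So $w$ is dense.

We next count the neighbors of $w$ that have a home. Those with a canonical home have colors in $Z$, so there are at most $|Z|+K$ of them by~\eqref{eq:excess}. If $m$ of the $H$-neighbors of $w$ have the same home, they are independent in $H$ and contribute at least $m(m-1)$ to~\eqref{eq:dense}. Hence each $z\in\Lambda$ is the home of at most $\sqrt{\zeta\rho}+1$ of them. The number of homeless neighbors of $w$ is therefore at least
\[
0.99\rho-0.7\rho-K-4k-O(k\sqrt{\zeta\rho})\ge\rho/10.
\]
By Lemma~\ref{lem:options}, at least $\sqrt\rho-2K\ge K$ of them are successors.
\end{proof}

In particular, a poor usable vertex is safe. A publication provides $\Lambda$ as a packed list, and the following \emph{cards}, which also consist of packed lists.
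\begin{itemize}
\item The card of a rich vertex lists $K$ of its free colors.
\item The card of a poor safe vertex lists all its free colors and the colors of $K$ successors. An array maps these colors to the successors. For each neighbor that shares its color with another neighbor, the card also lists the color and the \emph{tag} of that neighbor.
\end{itemize}
Tags are short names that are local to a cluster. The cards of a cluster $Q$ tag $O(K\rho)$ vertices in total. We give these vertices distinct tags of $O(\log\Delta)$ bits, and store them in an array of $Q$ indexed by vertices. Every other vertex has the null tag in $Q$.

\subsection{Algorithm}
A vertex is \emph{dirty} if \Park{} has recolored it, or has begun to do so, since the last publication. According to its latest recoloring, a dirty vertex is \emph{newly parked}, \emph{shifted}, or \emph{traded}. A color is \emph{locked} if it is in $\Lambda$, or if a dirty vertex has held it at any time since the publication.

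By (I4), there are $O(k)$ locked colors. We choose $c_2$ so that there are fewer than $K$. \emph{An unlocked color is held by the same vertices as in $\hat c$, and none of them is dirty or parked.}

For a rich unparked vertex $x$, the procedure $\Shift(x)$ gives $x$ an unlocked color from its card and marks $x$ as shifted. By (I2) and (I3), the neighborhood of $x$ has not changed since the publication, so this color is still free.

\begin{algorithm}[H]
\caption{Procedure $\Park(v)$}
\begin{algorithmic}[1]
\State \textbf{if} a newly parked vertex $v'$ has color $\hat c(v)$ \textbf{then} $\Park(v')$.\label{ln:repark}
\State Make $v$ dirty. Give it an unlocked option $z$, and mark it as newly parked.\label{ln:option}
\State \textbf{if} no neighbor of $v$ has home $z$ \textbf{then return}. Otherwise let $w$ be that neighbor.
\State \textbf{if} $w$ is rich \textbf{then} $\Shift(w)$ and \textbf{return}.
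\State Pick a successor $u$ of $w$ whose color is unlocked. Give $w$ this color, and mark $w$ as traded.\label{ln:trade}
\State \textbf{if} $u$ is rich \textbf{then} $\Shift(u)$ and \textbf{return}.
\State Find a color $f$ such that every neighbor of $u$ with color $f$ is shifted.\label{ln:find}
\State \textbf{if} some shifted vertex $x$ has color $f$ \textbf{then} $\Shift(x)$.\label{ln:reshift}
\State Give $u$ the color $f$, and mark $u$ as traded.
\end{algorithmic}
\end{algorithm}

We keep the locked colors in a packed list. We also keep a packed \emph{journal}, with one record for each dirty vertex. The record holds a serial number, the published and current colors, and the type of the latest recoloring. For a traded vertex, it identifies the cluster; clusters are numbered in the order of their first trade. For a newly parked vertex whose latest call reached line~\ref{ln:trade}, it holds the tag of that vertex in the cluster of $w$. Ordinary arrays translate between these numbers and the actual vertices and clusters.

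\begin{observation}\label{obs:old}
Outside line~\ref{ln:repark}, \Park{} makes no recursive call, and the recursion has depth at most one. No newly parked vertex holds the published color of a newly parked vertex.
\end{observation}
\begin{proof}
We use induction on the calls. Line~\ref{ln:repark} does nothing if $v$ is already newly parked, which bounds the depth. Otherwise, it moves away the only newly parked holder of $\hat c(v)$, if there is one. Line~\ref{ln:option} uses only unlocked colors, and the published color of every dirty vertex is locked.
\end{proof}

\subsection{Finding the Last Color}
\begin{lemma}\label{lem:find}
The color in line~\ref{ln:find} exists and can be found in $O(1)$ time.
\end{lemma}
\begin{proof}
Every traded vertex is unparked, poor, and usable, and hence safe. The same holds for $u$. Let $Q$ be the cluster of $u$. By Lemma~\ref{lem:clusters} and (I2), a traded vertex is adjacent to $u$ exactly when it is in $Q$. Also, $N(u)$ has not changed since the publication. For $x\in N(u)$, define
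\[
\psi(x)=\begin{cases}c(x)&\text{if $x$ is traded,}\\ \hat c(x)&\text{otherwise.}\end{cases}
\]
Thus $\psi(x)=c(x)$ unless $x$ is shifted or newly parked. Let $m(a)=|\psi^{-1}(a)|$ and $F=\{a:m(a)=0\}$. The card of $u$ gives the multiplicity in $N(u)$, under $\hat c$, of every color for which it is not $1$. We correct these counts by the journal records of the traded vertices of $Q$. By Lemma~\ref{lem:packed}, this yields all pairs $(a,m(a))$ with $m(a)\ne1$ in $O(1)$ time.

If some $f\in F$ is not held by any newly parked vertex, we return it. Otherwise, each $f\in F$ is held by a unique newly parked vertex $v_f$.

\emph{We claim that the journal holds the tag of each $v_f$ in $Q$.} The color $f$ was unlocked when $v_f$ took it, so it was canonical at the publication. Since $u$ is homeless, it has an $H$-neighbor $x$ with home $f$. At the publication, $x$ was unparked and had color $f$. Hence $x\in N(u)$ and $\hat c(x)=f$. As $f\in F$, the vertex $x$ must be traded, so $x\in Q$. Successors are homeless, so $x$ was traded in line~\ref{ln:trade}, after some vertex parked on $f$. Only one call has parked a vertex on $f$ since the publication, because doing so locks $f$. This is the latest call for $v_f$, and the claim follows.

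For a color $a$, let $F_a=\{f\in F:\hat c(v_f)=a\}$. These sets partition $F$. By~\eqref{eq:excess}, there is a color $a$ with
\[
|F_a|\ge\max\{m(a),1\},
\]
and we find one by Lemma~\ref{lem:packed}. We now either find an $f\in F_a$ with $v_f\notin N(u)$, or verify that there is none.
\begin{itemize}
\item Suppose that $u$ has at least two neighbors of published color $a$. Then all of them are tagged on its card, and we compare their tags with those of the vertices $v_f$ in $O(1)$ time.
\item Otherwise, at most one $v_f$ with $f\in F_a$ is a neighbor of $u$. It suffices to test the adjacency of $\min\{2,|F_a|\}$ of them.
\end{itemize}
If some $v_f$ is not a neighbor, we return $f$. No neighbor has $\psi$-value $f$, and no newly parked neighbor holds $f$, so this answer is valid.

Otherwise, we return $a$. The vertices $v_f$ with $f\in F_a$ are then at least $m(a)$ neighbors with $\psi$-value $a$, so they are all such neighbors. Hence any neighbor whose current color is $a$ is shifted or newly parked. Observation~\ref{obs:old} excludes the latter.
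\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:park}]
Each choice of an unlocked color is made from a packed list of $K$ distinct colors, so it is possible and takes $O(1)$ time. Together with Observation~\ref{obs:old} and Lemma~\ref{lem:find}, this gives the time bound.

The unlocked option $z$ is canonical. So no parked vertex holds it, and $w$ is the only possible neighbor of $v$ that does. If $w$ is poor, then it is safe because it is usable, and so it has a card. The unlocked color of $u$ still appears only once in $N(w)$. Finally, shifted vertices have distinct colors, since each took an unlocked color. Thus $f$ is free for $u$ after line~\ref{ln:reshift}. All recolored vertices outside $S$ end up parked, so (I1) is preserved.
\end{proof}

\section{The Dynamic Algorithm}\label{sec:main}
This section combines the parts and proves Theorem~\ref{thm:main}.

\subsection{Algorithm}
Initially, the vertices of $S$ are at home, the others are colored by $\phi_0$, and none is parked. This state is the first publication. We run three background processes. The first computes $\phi_{\tau+1}$ during phase $\tau$; each vertex remembers its last three target colors, with their batch numbers. The second prepares the layouts. The third is the \emph{cleaner}, described below.

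We keep a set $X$, which is emptied at the start of each phase. To \emph{hold} a vertex $v\notin X$ means to add it to $X$ and call $\Park(v)$. Holding a vertex of $X$ does nothing.

\begin{algorithm}[H]
\caption{Procedure $\textsc{Update}(u,v)$, in phase $\tau$ and epoch $j$}
\begin{algorithmic}[1]
\State Hold each endpoint that is in $S$.
\State \textbf{if} the pair $u,v$ is $\tau$-risky and $u,v\notin X$ \textbf{then} hold both.\label{ln:risky}
\State Insert or delete the edge, and update $E_\tau$, $W_j$, and the data stored for this edge.
\State Advance each background process by $O(1)$ operations.
\end{algorithmic}
\end{algorithm}

In phase $\tau$, the cleaner performs the following tasks in order. Here $\Install(x,b)$ gives $x$ the color $b$, through a sequence of publications.
\begin{enumerate}[label=(C\arabic*)]
\item If this is the last phase of the epoch, put the new layout in force by a publication. Then call \Park{} on every parked vertex.
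\item Hold all vertices of $W_{j-1}\cup W_j$. Apply line~\ref{ln:risky} of \textsc{Update} to every pair in $E_{\tau-1}$.
\item Go through the moves of Lemma~\ref{lem:target}(b) in order. For each move of an unparked vertex $x$, call $\Install(x,\phi_\tau(x))$.
\item Unpark every parked $x\notin X$. If $x\in S$, it keeps its color. If $x\notin S$, call $\Install(x,\phi_\tau(x))$, and unpark $x$ at the moment when it receives this color.
\item While some unparked $x$ has a home, is not at home, and has no parked neighbor of color $h(x)$, call $\Install(x,h(x))$. End with a publication at which no such $x$ exists. We call this the \emph{clean moment} of the phase.
\end{enumerate}
After any call to \Park, a running \Install{} starts over, and it is dropped if the condition under which it was called no longer holds. \Install{} repeats the step given by the next lemma. Call a vertex \emph{movable} if it is in $S$, unparked, and not at home; this includes the unparked homeless vertices.

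\begin{lemma}\label{lem:install}
Let $T$ be the set of neighbors of $x$ with color $b$, and suppose that all of them are movable. If $|T|\le3$, we can give $x$ the color $b$ by recoloring only $T\cup\{x\}$. Otherwise, we can shrink $T$ by recoloring at most two movable vertices other than $x$. In both cases the result is proper.
\end{lemma}
\begin{proof}
If $|T|\le3$, give $x$ the color $b$, and then give each vertex of $T$ a free color. If $|T|\ge4$ and some $t\in T$ has a free color other than $b$, move $t$ to that color.

In the remaining case, each $t\in T$ has $\Delta$ neighbors with distinct colors. Let $M_t$ be the set of its neighbors in $S\setminus\{x\}$ whose color is not in $Z$. They are movable, and $|M_t|\ge0.99\rho-|Z|-1\ge0.28\rho$. Four such sets cannot be disjoint subsets of $N(x)\cap S$. Hence there are $t\in T$ and $y\in M_t$ such that $y$ is either not adjacent to $x$, or adjacent to another vertex of $T$. Give $t$ the color of $y$, and then give $y$ a free color. If $y$ is adjacent to $x$, this color is not $b$. So $T$ loses $t$ and gains nothing.
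\end{proof}

\paragraph{Publishing} Each edge $xt$ with $t\in S$ stores a \emph{recorded} color of $x$, which is set to $c(x)$ on insertion. The vertex $t$ buckets its edges by recorded color, and keeps the sets of colors whose bucket has size zero and size at least two. This takes $O(1)$ time per change.

The cleaner prepares each publication in an \emph{attempt}, which is abandoned if \Park{} is called in the meantime. An attempt has three stages.
\begin{enumerate}
\item It corrects the recorded colors of all vertices that were recolored, actually or tentatively, since they were last corrected. This takes $O(\rho)$ time per vertex.
\item It determines the planned change: a step of Lemma~\ref{lem:install}, an unparking, both of these, a switch of layout, or nothing. It records the new colors tentatively, without changing $c$.
\item It computes the published data for the resulting state. A card can change only for a vertex that is recolored, is being unparked, or has new layout data, for a neighbor of such a vertex, or in the old or new cluster of one of these. The attempt rebuilds these cards and their tags. It also updates a list of the vertices that are away from their homes, and one counter for each $z\in Z$ of the vertices that make $z$ non-canonical. The counters give $\Lambda$.
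\end{enumerate}
By Lemma~\ref{lem:layouttime}, an attempt rebuilds $O(k\rho^7)$ cards, each in $O(\rho)$ time. It takes $O(\rho^9)$ time in total. During a successful attempt, no color changes, and no edge changes at a vertex of $S\setminus X$. So its results are still correct when it ends.

Each published cell has two versions, stamped with attempt numbers. A reader uses the version from the latest successful attempt, and a running attempt overwrites the other. The publication itself is then a single $O(1)$-time operation. It marks the attempt as successful, writes at most four colors, applies any unparking or layout switch, empties the journal, and resets the locked colors to $\Lambda$. Stamps also let us empty $X$ and the arrays of the journal in constant time.

\subsection{Correctness and Efficiency}
We prove the next three lemmas together, by induction over time. Each proof assumes that the invariants have held so far and that the cleaner finished all earlier phases. Invariants (I2) and (I3) hold by construction, since (C2) precedes (C4) and vertices of $X$ are not unparked.

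\begin{lemma}\label{lem:proper}
Invariant (I1) is preserved, and every step of \Install{} satisfies the assumption of Lemma~\ref{lem:install}.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:park} covers the calls to \Park. Consider the insertion of an edge. Its endpoints in $S$ are parked. If both endpoints are parked, their colors differ. If exactly one is, only that endpoint has a color in $Z$. If neither is, the pair is not risky, so the colors again differ.

Consider $\Install(x,b)$ in (C3) or (C4). Here $b\notin Z$, so every vertex of $S$ with color $b$ is movable. Suppose that a neighbor $y\notin S$ has color $b$. Then $y$ is unparked, $x,y\notin X$, and the pair is risky. Every risky pair updated so far in phases $\tau-1$ and $\tau$ meets $X$, so $xy$ is an edge of $G_{\tau-2}$. In (C3), the vertex $y$ has been unparked throughout the phase, so it has made its move exactly if that move precedes the move of $x$. This contradicts Lemma~\ref{lem:target}(b). In (C4), we have $c(y)=\phi_\tau(y)$, which contradicts Lemma~\ref{lem:target}(a). From the end of (C3) on, all unparked vertices outside $S$ agree with $\phi_\tau$, so (I1) also survives the start of the next phase.

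In (C5), a neighbor of color $h(x)\in Z$ is unparked, and hence in $S$. It is adjacent to $x$ in $H$, and $h$ is proper on $H$. So it is not at home.
\end{proof}

\begin{lemma}\label{lem:few}
Each phase has $O(k)$ calls to \Park, and invariant (I4) is preserved.
\end{lemma}
\begin{proof}
The set $X$ receives at most $k$ endpoints in $S$ by Lemma~\ref{lem:basic}(b), and at most $4k$ vertices of $W_{j-1}\cup W_j$. The risky pairs that it receives form a matching, so they add at most $2k$ vertices by Lemma~\ref{lem:target}(c). Thus $|X|\le7k$. From the clean moment to the end of a phase, all parked vertices are in $X$. So (C1) parks at most $14k$ vertices. This gives $O(k)$ calls per phase, and every phase has a publication.

It remains to count the non-canonical colors. Let $t_0$ be the latest clean moment, or the initialization. At $t_0$, each parked vertex $v$ was last parked in the same phase, after any layout switch. It then had at most one neighbor with home $c(v)$, and every neighbor in $S$ that it gained afterwards is in $X$. So $v$ blocks at most one unparked vertex in (C5). Hence at most $7k$ unparked vertices were away from their homes at $t_0$.

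Call a vertex \emph{special} if it was parked or away from its home at $t_0$, or if \Park{} has recolored it since. There are $O(k)$ special vertices. They include every vertex that has been parked at any time since $t_0$. There has been at most one layout switch since $t_0$, and its set $W$ is special by (I2).

Let $z\in Z$ be a color that is not the current color, the current home, or the home at $t_0$ of any special vertex. We show that $z$ is canonical. By Observation~\ref{obs:homes}, the set of vertices with home $z$ has not changed since $t_0$. Any non-special vertex that had a home at $t_0$ was at home, and it has kept its home and its color, because the cleaner does not move a vertex that is at home. So all vertices with home $z$ are unparked and have color $z$.

Suppose that another vertex $y$ has color $z$. It is not special, so it is unparked and in $S$. By the previous paragraph, it was homeless at $t_0$. At that time it had an $H$-neighbor $x$ with home $z$. Neither vertex has been parked at or since $t_0$. By (I2), the edge $xy$ was in $G$ at $t_0$ and is still there. This contradicts properness.
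\end{proof}

\begin{lemma}\label{lem:time}
The cleaner uses $O(L)$ operations per phase. Hence, at a suitable constant speed, it finishes within the phase.
\end{lemma}
\begin{proof}
Task (C2) costs $O(L)$. Tasks (C3) and (C4) call \Install{} at most $\rho^2+O(k)$ times. At the previous clean moment, $O(k)$ vertices were away from their homes. Each call to \Park{} adds $O(1)$ such vertices, and a layout switch adds $O(k\rho)$ by Observation~\ref{obs:homes}. So (C5) calls \Install{} $O(k\rho)$ times. There are $O(k)$ restarts and abandoned attempts. An uninterrupted \Install{} has $O(\rho)$ steps, since $|T|\le1.01\rho$. In total there are $O(\rho^3)$ attempts, which cost $O(\rho^{12})=o(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The initialization draws the labels, computes $\phi_0$, and builds the tables of Lemma~\ref{lem:packed}. In the edgeless graph, every color of $Z$ is an option of every vertex, every vertex of $S$ is rich, and $\Lambda$ is empty. Each vertex therefore needs $O(1)$ words, and the total time is $O(n)$.

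With probability at least $1-n^{-\eta}$, the high-probability events of Lemmas~\ref{lem:basic}, \ref{lem:target}, \ref{lem:options}, and~\ref{lem:poor} all hold. These events concern only the labels and the draws of the target coloring. When they hold, Lemmas~\ref{lem:proper} and~\ref{lem:few} give the invariants. By Lemmas~\ref{lem:target}(a), \ref{lem:layouttime}, and~\ref{lem:time}, the three background processes meet their deadlines at constant speed. An update thus consists of $O(1)$ calls to \Park{} and $O(1)$ other constant-time operations. By Lemma~\ref{lem:park}, it takes $O(1)$ time.

The properness of the coloring uses these events only through conditions that the algorithm can check as it runs: a required color or vertex is found, a poor vertex is dense, a packed list respects its length bound, and a background process meets its deadline. If a check fails, we recolor the graph greedily in $O(n^2)$ time and use the trivial $O(\Delta)$-time algorithm from then on. So the coloring is always proper. Since $\eta\ge2$, this fallback adds $O(n^{2-\eta})=O(1)$ to the expected time of any update.
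\end{proof}

\end{document}
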